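# A short route from strictly convergent to separated analytic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers and Lipshitz proved that adjoining the solutions of henselian equations to a strictly convergent pre-Weierstrass system gives a separated pre-Weierstrass system. We give a shorter proof, under fewer axioms. Division in both kinds of variables comes from one auxiliary system of equations, and its uniqueness follows from its existence in one more variable. We also give direct proofs of their companion results: the strong noetherian property over complete valued fields and complete noetherian rings, and the failure of quantifier elimination in the strictly convergent language.

## 1. Introduction

We reprove the main theorem of [CL2], which passes from power series in one kind of variables to the separated power series of [CL1].

Let $K$ be a complete valued field of rank one, with valuation ring $K^\circ$. Let $\mathcal L_K$ be the language of valued fields, with field inverse, and with a symbol for each strictly convergent series over $K^\circ$. Such a symbol is interpreted as zero outside the unit polydisc. Denef and van den Dries [DD] eliminated quantifiers for $\mathbf Q_p$ with these functions and the power predicates. For algebraically closed fields, Lipshitz [Li] did so with *separated* series. These have variables $\xi$ of the first kind, ranging over the valuation ring, and variables $\rho$ of the second kind, ranging over its maximal ideal. Lipshitz and Robinson [LR] showed that existentially definable series suffice.

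Cluckers and Lipshitz [CL2] made the additional series explicit. From a strictly convergent system $\mathcal A$ they build a system $\mathcal A^H$ by solving henselian equations. Their main theorem, Theorem 3.3.1 there and here, says that $\mathcal A^H$ is a separated pre-Weierstrass system. Its content is Weierstrass division.

Their proof establishes an implicit function theorem and reduces to polynomial systems. It constructs the Weierstrass polynomial and the unit by separate systems of equations, combines these systems, and finally deduces division from preparation. Three observations let us dispense with these steps.

1. Up to polynomials, elements of $\mathcal A^H$ are coordinates of fixed points of contractions, and iteration makes the contraction as strong as we like.
2. If the divisor is $P+y_0$, where $y$ is such a fixed point, then its Weierstrass polynomial is $P+r_0$, where $r$ is the remainder of $y$. So $r$ is the only unknown. The quotient comes from inverting a matrix congruent to the identity.
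3. Uniqueness of division by $P+y_0$ follows from existence of division by $P+sy_0$.

Treating the coefficients of a remainder as unknowns goes back to Artin [Ar]. It is used in [AMR] and [CL2], and is called virtual division in [ACH]. We take from [CL2] the extra variable in Lemma 2.1 and the substitution, in the style of Tougeron, in Lemma 3.2.2. Moret-Bailly [MB] proves division in henselizations of polynomial rings by Zariski's main theorem. His result does not cover the present rings, which also contain analytic functions of algebraic series. See [Du] for a related geometric description of images of analytic maps.

The proof of the main theorem occupies Section 2 and Subsections 3.1–3.3, and uses nothing beyond Nakayama's lemma. Subsection 3.4 and Section 4 treat the companion results. No result of [CL2] is assumed.

## 2. From preparation to division and substitution

Let $A$ be a commutative ring and $I$ a proper ideal. Suppose that for every finite tuple of variables $X$ we have an $A$-algebra $A[X]\subset A\langle X\rangle\subset A[[X]]$. We assume:

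- **(i)** $A\langle X\rangle\subset A\langle X,Y\rangle$, and the family is stable under renaming and permuting variables.
- **(ii)** The coefficients with respect to $Y$ of an element of $A\langle X,Y\rangle$ lie in $A\langle X\rangle$.
- **(iii)** $A\langle X\rangle=A[X]+IA\langle X\rangle$.
- **(iv)** If $f\in A\langle X,t\rangle$ is, modulo $I$, a monic polynomial of degree $d$ in $t$, then $f$ is uniquely the product of a unit and a monic polynomial of degree $d$ in $A\langle X\rangle[t]$.

Every strictly convergent pre-Weierstrass system of [CL2] is such a family $\mathcal A$. Indeed, (iii) holds because reductions modulo $I$ are polynomials, and the weak noetherian property puts every series with coefficients in $I$ into $IA\langle X\rangle$. We never use axiom (viii) of [CL2], that no nonzero element of $A$ vanishes in all analytic structures.

By (iv) with $d=0$, the elements of $1+IA\langle X\rangle$ are units.

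**Lemma 2.1.** *Let $P\in A\langle X\rangle[t]$ be monic of degree $d$. Every $g\in A\langle X,t\rangle$ is uniquely $QP+R$, with $Q\in A\langle X,t\rangle$ and $R\in A\langle X\rangle[t]$ of degree $<d$.*

*Proof.* By (iii) and Euclidean division we may assume that $g\in IA\langle X,t\rangle$. Let $s$ be a new variable and prepare $P+sg=uW$ in $t$. At $s=0$ we have $u=1$ and $W=P$, by uniqueness in (iv). The coefficient of $s$ therefore reads $g=u_1P+W_1$, with $\deg W_1<d$.

If $QP=R$, then $Q$ vanishes modulo $I$. So $(1+Q)P=1\cdot(P+R)$ are two preparations of one series, and $Q=0$. ∎

Write $x=(\xi,\rho)$, with $m$ variables $\xi$ and $n$ variables $\rho$. Put $\widehat A=A\langle\xi\rangle[[\rho]]$, which contains $A\langle x\rangle$ by (ii).

**Lemma 2.2.** *For $y\in\widehat A^N$ there is a unique $A\langle x\rangle$-algebra homomorphism $A\langle x,Y\rangle\to\widehat A$ sending $Y$ to $y$. We denote it by $G\mapsto G(x,y)$. Moreover,*

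$$G(x,Y)-G(x,Z)\in (Y-Z)A\langle x,Y,Z\rangle. \tag{2.1}$$

*Proof.* If $y\in A\langle x\rangle^N$, successive division by the $Y_i-y_i$ gives $A\langle x,Y\rangle=A\langle x\rangle\oplus(Y-y)$. The homomorphism is the projection on the first summand. For (2.1), divide $G(x,Y)$ by the $Y_i-Z_i$, and identify the remainder by formally setting $Y=Z$.

In general, let $y^{(k)}$ be the truncation of $y$ modulo $(\rho)^k$. By (2.1) the $G(x,y^{(k)})$ converge $\rho$-adically, which defines the homomorphism. It is unique because $G\equiv G(x,y^{(k)})$ modulo $(Y-y^{(k)})$. ∎

By uniqueness, substitution is associative. The last congruence shows that it is compatible with adding variables to $x$ and with setting some of them to zero.

## 3. The separated system and its properties

### 3.1. Definitions

We write $\mathfrak m$ for the ideal generated by $I$ and $\rho$, in whichever ring is under discussion. The elements of $1+\mathfrak m\widehat A$ are units of $\widehat A$.

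**Definition 3.1.1.** A series $f\in A[[x]]$ is *regular of degree $d$ in $t$* in the following cases, the congruences being coefficientwise.

- The variable $t$ is of the first kind, and modulo $(I,\rho)$ the series $f$ is a monic polynomial of degree $d$ in $t$.
- The variable $t$ is of the second kind, and $f\equiv t^d$ modulo $I$, $t^{d+1}$ and the other variables of the second kind.

**Definition 3.1.2** ([CL1], [CL2]). A *separated pre-Weierstrass system* is a family of $A$-algebras $B(x)\subset A[[x]]$ such that:

1. $B(\varnothing)=A$.
2. The family is stable under permuting variables of the same kind.
3. $B(x')[x'']\subset B(x',x'')$.
4. Modulo $I$, the ring $B(\xi,\rho)$ lies in $(A/I)[\xi][[\rho]]$.
5. The coefficients with respect to $x''$ of an element of $B(x',x'')$ lie in $B(x')$.
6. If $f\in B(x',t)$ is regular of degree $d$ in $t$, then every $g\in B(x',t)$ is uniquely $qf+r$, with $q\in B(x',t)$ and $r\in B(x')[t]$ of degree $<d$.

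### 3.2. Adjoining henselian series

**Definition 3.2.1.** A *henselian system* over $x$ is a finite system

$$\eta=b_0(x)+b(x,\eta,\lambda),\qquad \lambda=c(x,\eta,\lambda).$$

Here $b_0$ has entries in $A[x]$, and $b$ and $c$ have entries in the ideals $\mathfrak m+(\lambda)$ and $\mathfrak m+(\lambda)^2$ of $A\langle x,\eta,\lambda\rangle$, respectively. Solutions are taken in $\widehat A$, with the entries of $\lambda$ in $\mathfrak m\widehat A$. Put

$$H(x)=A^H_{m,n}=\{G(x,y): y\text{ solves a henselian system},\ G\in A\langle x,Y\rangle\},$$

and let $\mathcal A^H$ be the family of these sets.

A *contraction* is a system $Y=\Phi(x,Y)$ whose right sides lie in $\mathfrak mA\langle x,Y\rangle$. It is a henselian system with no unknowns $\eta$.

**Lemma 3.2.2.** *Every henselian system has a unique solution. Its coordinates are polynomials over $A[x]$ in the solution of a contraction, and its $\lambda$-coordinates lie in $\mathfrak mH(x)$.*

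*Proof.* Let $\mathfrak d$ be the ideal of $\widehat A$ generated by the differences between two solutions. By (2.1), the $\lambda$-differences lie in $\mathfrak m\mathfrak d$, and hence so do the $\eta$-differences. Nakayama's lemma gives $\mathfrak d=0$.

Next we solve a contraction. If its right sides lie in $IA\langle x,Y\rangle$, preparation in degree one solves the last equation for the last unknown. Substituting and continuing, we get a solution in $A\langle x\rangle$. In general write $\Phi=\Phi_0+\sum_j\rho_j\Phi_j$, with $\Phi_0$ in $IA\langle x,Y\rangle$. By the first case, $T=\Phi_0(x,Z+T)$ has a solution $\theta$ in $A\langle x,Z\rangle$. The map

$$z\mapsto\sum_j\rho_j\Phi_j(x,z+\theta(x,z))$$

contracts $\widehat A^N$ in the $\rho$-adic metric, so it has a fixed point $z$. Then $z+\theta(x,z)$ solves $Y=\Phi$.

For a general system write $b=Be+B'\lambda$ and $c=Ce+C'\lambda$. Here $e$ is a column consisting of the $\rho_j$ and finitely many elements of $I$, and the matrix $C'$ has entries in $(\lambda)$. Substitute $\lambda=Ue$ and $\eta=b_0+Ve$, with unknown matrices $U,V$. It suffices to solve

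$$U=C+C'U,\qquad V=B+B'(C+C'U).$$

Modulo $\mathfrak m$, the right sides do not depend on $U,V$. After translating $U,V$ by matrices over $A[x]$, this is a contraction. ∎

Thus contractions suffice to define $H=H(x)$. Two contractions in disjoint unknowns form a single one. So $H$ is a ring, and it is closed under substitution into elements of $A\langle x,Y\rangle$.

**Lemma 3.2.3.** *The elements of $1+\mathfrak mH$ are units of $H$.*

*Proof.* Let $h=G(x,y)$, where $y$ solves a contraction and $G\in\mathfrak mA\langle x,Y\rangle$. Adjoin the equation $T=G\cdot(1+T)$. Its solution satisfies $(1-h)(1+T)=1$. ∎

Consequently, a square matrix over $H$ that is congruent to the identity modulo $\mathfrak m$ is invertible.

**Lemma 3.2.4.** *Let $k\ge1$. Any finitely many elements of $H$ are, up to adding elements of $A[x]$, coordinates of the solution of a contraction whose right sides lie in $\mathfrak m^k$.*

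*Proof.* Write the elements as $h=G(x,y)$, where $y=\Phi(x,y)$ is a contraction. The operator $S:F\mapsto F(x,\Phi)$ on $A\langle x,Y\rangle$ is $A[x]$-linear. By (2.1) and (iii), its image lies in $A[x]+\mathfrak m$. Hence the image of $S^k$ lies in $A[x]+\mathfrak m^k$.

Also $(SF)(x,y)=F(x,y)$. Applying $S^k$ to $G$ and to $Y$, we get $(h,y)=p+\Psi(x,y)$, with $p$ in $A[x]$ and $\Psi$ in $\mathfrak m^k$. So $(h,y)-p$ solves a contraction of the required form. ∎

### 3.3. Weierstrass division for $\mathcal A^H$

**Theorem 3.3.1.** *$\mathcal A^H$ is a separated pre-Weierstrass system.*

*Proof.* Properties (1)–(4) follow from the definition and the inclusion $H\subset\widehat A$. Property (6) is Proposition 3.3.2 below. Each variable is regular of degree one in itself, and repeated division by the variables $x''$ gives (5). ∎

**Proposition 3.3.2.** *Let $x=(x',t)$, with $t$ of either kind, and put $H'=H(x')$. Let $f,g\in H$, with $f$ regular of degree $d$ in $t$. Then $g=qf+r$ for a unique $q\in H$ and a unique $r\in H'[t]$ of degree $<d$.*

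*Proof.* Let $\mathfrak m'$ be generated by $I$ and the variables of the second kind in $x'$.

**Normalization.** By Lemma 3.2.4, write $f=f_0+y_1$ and $g=g_0+y_2$. Here $f_0,g_0\in A[x]$, and $y$ solves a contraction $Y=\Phi$ with right sides in $\mathfrak m^{2d+1}$. The polynomial $f_0$ is regular of degree $d$.

- If $t$ is of the first kind, choose $P\in A[\xi]$, monic of degree $d$ in $t$, with $f_0\equiv P$ modulo $\mathfrak m'=\mathfrak m$. Put $v=1$.
- If $t$ is of the second kind, write $f_0\equiv t^d(1-tb)$ modulo $\mathfrak m'$, with $b\in A[x]$. Put $P=t^d$ and $v=1+tb+\dots+(tb)^d$.

In both cases the ideal

$$\mathfrak a=\mathfrak m'+P^2\mathfrak m$$

contains $vf_0-P$ and $\mathfrak m^{2d+1}$. Replace $f$ by its unit multiple $vf$, and adjoin the equation $Y_0=vf_0-P+v\Phi_1$. We now have

$$f=P+y_0,\qquad g=g_0+y_2,\qquad y=\Phi(x,y),\qquad \Phi_i\in\mathfrak aA\langle x,Y\rangle .$$

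**Existence.** Take new variables $Z_{ij}$, and put

$$R_i=\sum_{j<d}Z_{ij}t^j,\qquad W=P+R_0 .$$

Since $P^2=W(P-R_0)+R_0^2$, we have $\Phi_i(x,R)\in W\mathfrak m+\mathfrak m'+(Z)^2$ in $A\langle x,Z\rangle$. Divide by the monic polynomial $W$, using Lemma 2.1. This division is $A\langle x',Z\rangle$-linear, so

$$\Phi_i(x,R)=WQ_i+\sum_{j<d}\Psi_{ij}(x',Z)\,t^j, \tag{3.1}$$

with $Q_i\in\mathfrak m+(Z)^2$ and $\Psi_{ij}\in\mathfrak m'+(Z)^2$.

Thus $Z=\Psi$ is a henselian system over $x'$. Its solution has entries in $\mathfrak m'H'$. Substitute it in $R$ and $W$, to get polynomials $r_i$ and $w=P+r_0$ in $H'[t]$. Then (3.1) says that $\Phi(x,r)-r$ has entries in $w\mathfrak mH$.

By (2.1), $\Phi(x,y)-\Phi(x,r)=M(y-r)$ for a matrix $M$ over $\mathfrak mH$. Therefore

$$(1-M)(y-r)=\Phi(x,r)-r .$$

As $1-M$ is invertible, every $y_i-r_i$ lies in $w\mathfrak mH$. In particular $f=w+(y_0-r_0)$ is a unit multiple of $w$, and $g\equiv g_0+r_2$ modulo $w$. Euclidean division of $g_0+r_2$ by $w$ in $H'[t]$ completes the division of $g$ by $f$.

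**Uniqueness.** Suppose that $qf=r$, with $r\in H'[t]$ of degree $<d$. Let $s$ be a new variable of the first kind. The series $f_s=P+sy_0$ is regular of degree $d$ in $t$. By the existence part, $qy_0=q'f_s+r'$ in $H(x,s)$, with $\deg_t r'<d$. Since $qf_s=r+(s-1)qy_0$, we obtain

$$\bigl(q-(s-1)q'\bigr)(P+sy_0)=r+(s-1)r'.$$

Suppose that the first factor is nonzero. Its lowest nonzero coefficient in $s$ is then an element $e\in\widehat A$ such that $eP$ has degree $<d$ in $t$. This is impossible if $P=t^d$. If $t$ is of the first kind, it contradicts Lemma 2.1, applied to each coefficient of $e$ in $\rho$.

Hence $q=(s-1)q'$ in $A\langle\xi,s\rangle[[\rho]]$. Substituting $s=1$ in each coefficient gives $q=0$. ∎

**Remark 3.3.3.** Uniqueness cannot be inherited from formal power series in this generality. Let $A$ be a valuation ring with nonzero elements $c\in I$ and $a\in\bigcap_kc^kA$. Then $(c-t)\sum_k ac^{-k-1}t^k=a$ in $A[[t]]$.

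### 3.4. Complete valued fields and complete noetherian rings

In this subsection we are in one of two cases.

- $A$ is noetherian and $I$-adically complete. Put $\mathfrak p=I$.
- $A=K^\circ$ for a complete, nontrivially valued field $K$ of rank one, and $I$ is the maximal ideal. Put $\mathfrak p=(\pi)$, where $0<|\pi|<1$.

Let $A\langle X\rangle$ be the $\mathfrak p$-adic completion of $A[X]$. Axioms (i)–(iii) are clear, and (iv) is classical Weierstrass preparation ([BGR, 5.2.2], [CLR, §2]).

For a henselian system $\Sigma$, with unknowns $Y=(\eta,\lambda)$ and solution $y$, let $B_\Sigma$ be the localization of $A\langle x,Y\rangle/(\Sigma)$ at $1+(I,\rho,\lambda)$. The system $\mathcal A$ is called *good* if substitution of $y$ is injective on every $B_\Sigma$.

**Theorem 3.4.1** ([CL2, Theorems 3.4.1 and 3.5.1]). *The system $\mathcal A$ is good. Moreover, if $f=\sum_\alpha f_\alpha(x')(x'')^\alpha\in H(x',x'')$, there are a finite set $J$ and elements $g_\alpha\in\mathfrak mH(x',x'')$ such that*

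$$f=\sum_{\alpha\in J}f_\alpha(x')(x'')^\alpha(1+g_\alpha). \tag{3.2}$$

*Consequently $\mathcal A^H$ is a separated Weierstrass system.*

The last assertion means that (3.2) holds over every ring of fractions of $\mathcal A^H$. By its inductive construction, such a ring has the form $H(x')/\mathfrak k$. Its distinguished ideal is generated by $I$ and the variables of the second kind in $x'$, and its rings of series are $H(x',x'')/\mathfrak kH(x',x'')$. So the assertion follows by reducing (3.2) modulo $\mathfrak k$. Taking $x'$ empty and $n=0$ gives the weak noetherian property of $\mathcal A$.

*Proof.* Put $B=B_\Sigma$. For every ideal $\mathfrak s$ of $B$ there are $k\geq1$ and a finitely generated ideal $\mathfrak s_0\subset\mathfrak s$ with

$$\mathfrak s\cap\mathfrak p^kB\subset\mathfrak p\,\mathfrak s_0. \tag{3.3}$$

In the noetherian case this is the Artin–Rees lemma. In the valued case we use the standard fact that an ideal of $K^\circ\langle X\rangle$ with $\pi$-torsion-free quotient is finitely generated [Bo, §7.3]. It shows that the $\pi$-saturation of $\mathfrak s$ is finitely generated. Hence some $\pi^{k-1}$ multiplies the saturation into some $\mathfrak s_0$, which gives (3.3).

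**Goodness.** Fix $k$ and put $\bar A=A/\mathfrak p^k$. Over $\bar A$ the system $\Sigma$ is polynomial. It is a henselian system over every sufficiently large finitely generated subring $C\subset\bar A$, for the nilpotent ideal $I_C=C\cap I\bar A$. Let $B_C$ be the localization of $C[x,Y]/(\Sigma)$ at $1+(I_C,\rho,\lambda)$. This ring is noetherian, and the images of the $B_C$ exhaust $B/\mathfrak p^kB$.

The equations and Nakayama's lemma put $\lambda$ and $\eta-b_0$ in $(I_C,\rho)B_C$. Thus $B_C=C[x]+(I_C,\rho)B_C$. Iterating gives $B_C=C[x]+(\rho)^jB_C$ for all $j$. Therefore:

> $(*)$ An element of $B_C$ whose image in $\bar A[\xi][[\rho]]$ has order at least $j$ in $\rho$ lies in $(\rho)^jB_C$.

By Krull's intersection theorem, $B_C$ embeds in $\bar A[\xi][[\rho]]$. Hence so does $B/\mathfrak p^kB$. An element $b$ of the kernel of $B\to H$ thus lies in every $\mathfrak p^kB$. By (3.3) for $\mathfrak s=(b)$, it lies in $\mathfrak pb$, so $b=0$.

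**Proof of (3.2).** Write $f=G(x,y)$, where $y=\Phi(x,y)$ is a contraction. Let a superscript $0$ mean setting $x''=0$. Take for $\Sigma$ the contraction $Y=\Phi(x,Y)$, $Y'=\Phi(x',0,Y')$, whose solution is $(y,y^0)$. Regard $B$ as a subring of $H$.

By (2.1), $(1-M)(y-y^0)$ has entries in $(x'')B$ for some matrix $M$ over $\mathfrak mB$. So $y-y^0$ has entries in $(x'')B$. For every $h\in B$ it follows that $h^0\in B$ and $h-h^0\in(x'')B$. By iteration, all the $f_\alpha$ lie in $B$. The same argument applies in each sufficiently large $B_C$.

Put $T_\alpha=f_\alpha\cdot(x'')^\alpha$. Let $\mathfrak s$ be the ideal of $B$ generated by $f$ and all the $T_\alpha$, and let $\mathfrak s_J$ be generated by $f$ and the $T_\alpha$ with $\alpha\in J$. Choose $k$ as in (3.3), and choose $C$ so large that the reduction $\bar f$ lies in $B_C$. Then so do all the $\bar T_\alpha$.

By $(*)$, the sum $\sum\bar T_\alpha$ converges to $\bar f$ in the $\rho$-adic topology of $B_C$. Apply the Artin–Rees lemma to the ideal of $B_C$ generated by $\bar f$ and the $\bar T_\alpha$. For every sufficiently large finite $J$, we get

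$$f-\sum_{\alpha\in J}T_\alpha\in(\rho)\mathfrak s_J+(\mathfrak s\cap\mathfrak p^kB)\subset\mathfrak m\,\mathfrak s_J .$$

Move the multiple of $f$ to the left side and divide by the resulting unit. This is (3.2). ∎

An *analytic $\mathcal A$-structure* on a valued field $L$ interprets the rings $A\langle X\rangle$ homomorphically as $L^\circ$-valued functions on powers of $L^\circ$, compatibly with adding variables. Variables go to coordinate functions, and $I$ goes into the maximal ideal $L^{\circ\circ}$. In a *separated* structure the variables $\rho$ range over $L^{\circ\circ}$.

**Corollary 3.4.2.** *Every analytic $\mathcal A$-structure on a henselian field $L$ extends uniquely to a separated $\mathcal A^H$-structure. The new functions are existentially definable, uniformly in $L$.*

*Proof.* The structure respects the substitutions of strictly convergent series, since these are defined by congruences. We claim that a contraction has exactly one solution $y(a)$ in $L^\circ$ at each $a\in(L^\circ)^m\times(L^{\circ\circ})^n$. Uniqueness follows from (2.1).

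For existence write $\Phi=\Phi_0+\Phi_1$, with $\Phi_0$ in $IA\langle x,Y\rangle$ and $\Phi_1$ in $(\rho)A[x,Y]$. Hensel's lemma for polynomial systems with unit Jacobian [Ku] gives $y_*=\Phi_1(a,y_*)$. Expand

$$\Phi_1(x,Y+Z)=\Phi_1(x,Y)+D(x,Y)Z+\Phi_2,\qquad \Phi_2\text{ in }(Z)^2.$$

The system $Z=U\cdot(\Phi_0(x,Y+Z)+\Phi_2)$ is henselian over $(x,Y,U)$, all taken to be of the first kind. So it has a solution in $A\langle x,Y,U\rangle$. Evaluate this at $(a,y_*,(1-D(a,y_*))^{-1})$ and add $y_*$. The claim follows.

Interpret $G(x,y)$ as $a\mapsto G(a,y(a))$. This is well defined by goodness, and its graph is existentially definable. Any extension must be this one, since (2.1) gives $G(x,Y)-G(x,y)\in(Y-y)H(x,Y)$. ∎

The quantifier elimination theorems of [CL1] therefore apply to this definitional expansion.

## 4. The counterexample

Let $K$ be complete, nontrivially valued, of rank one and of characteristic zero. Fix $\pi\in K$ with $0<|\pi|<1$, and put $f(T)=\sum_{n\ge1}\pi^nT^{n!}$.

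**Theorem 4.1** ([CL2, Theorem 4.3]). *The set $\mathcal X\subset(K_{alg}^\circ)^3$ of triples $(\rho,\xi_1,\xi_2)$ satisfying*

$$|\rho|<1\ \wedge\ \exists w\,\bigl(|w|\le1\wedge\rho w^2-w+1=0\wedge\xi_1+\xi_2w=f(w)\bigr)$$

*is not quantifier-free definable in $\mathcal L_K$, nor in its variant with restricted division.*

The set, and the idea of exchanging the two roots, are those of [CL2]. In place of ultrapowers and the study of singular points, we show that the relevant germs of functions form a field.

Put $\rho=z(1-z)$. The two roots are $w=1/(1-z)$ and $w'=1/z$. Let $E$ be the completion of $K(z)$ for the Gauss norm $\|\cdot\|$, and let $\iota$ be its automorphism $z\mapsto1-z$. Define $a_1,a_2\in E$ by

$$a_1+a_2w=f(w),\qquad a_1+a_2w'=f(w').$$

They are fixed by $\iota$. They have norm $<1$, since $\|w-w'\|=1$.

A *collar* is a set $V=\{z\in K_{alg}:r\le|z|\le1,\ |q(z)|=1\}$. Here $r\in|K_{alg}^\times|$ is less than $1$, and $q\in K^\circ[z]$ is a multiple of $1-z$ with $|q(0)|=1$. Let $\mathcal O(V)$ be the completion, for the supremum norm on $V$, of the ring of elements of $K(z)$ without poles in $V$.

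A nonzero $h\in K(z)$ satisfies $|h(z)|=\|h\|\,|z|^j$ on a small collar, for some $j\in\mathbf Z$. For a polynomial of norm one, this is seen by writing its reduction as $z^j\tilde q$ with $\tilde q(0)\neq0$. So there is a continuous map $\mathcal O(V)\to E$, $h\mapsto\bar h$. By approximation we get:

> $(\dagger)$ As the collar shrinks, the supremum norm of $h\in\mathcal O(V)$ tends to $\|\bar h\|$. If $\bar h\ne0$, then $h$ becomes a unit, with $|h(z)|=\|\bar h\|\,|z|^j$ for some $j$.

Let $E^\dagger\subset E$ be the union of the images of the $\mathcal O(V)$. This ring contains $K(z)$ and $f(w)$.

**Lemma 4.2.** *If $\bar h=0$, then $h$ vanishes at the points of $V$ with $|z|<1$. Moreover, $a_2\notin E^\dagger$.*

*Proof.* For $h\in K(z)$, let $\ell_n(h)$ be its $n$-th Laurent coefficient on a thin annulus $r\le|z|<1$. Since $|\ell_n(h)|\le\|h\|$, these functionals extend continuously to $E$. By passage to the limit, each $h\in\mathcal O(V)$ equals $\sum\ell_n(\bar h)z^n$ on $r\le|z|<1$, and $|\ell_{-n}(\bar h)|\le r^n\sup_V|h|$. This gives the first assertion.

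As $\ell_{-n!}(f(w'))=\pi^n$, the same bound shows that $f(w')\notin E^\dagger$. But $f(w')=f(w)+a_2(w'-w)$. ∎

**Lemma 4.3.** *Let $G\in\mathcal O(V)\langle S\rangle$ have nonzero image $\bar G\in E\langle S\rangle$. Every zero $s\in E$ of $\bar G$ with $\|s\|<1$ lies in $E^\dagger$.*

*Proof.* Replacing $G$ by a derivative, we may assume that $\bar G'(s)\ne0$. Take $e\in K^\times$ small, and $s_0\in K(z)$ with $\|s-s_0\|<|e|$. On a smaller collar, expand $G(s_0+eS)=\sum g_iS^i$. Then $\|\bar g_0\|<\|\bar g_1\|=|e|\,\|\bar G'(s)\|$, while the $g_i$ with $i\ge2$ are uniformly $O(|e|^2)$.

By $(\dagger)$, we can shrink again so that $g_1$ is a unit and the $g_i/g_1$ with $i\neq1$ have supremum norms bounded by a constant $<1$. The contraction principle gives a zero in the unit ball of $\mathcal O(V)$. Its image is the unique zero in the unit ball of $E$, namely $(s-s_0)/e$. ∎

Use the coordinates $(z,u,\xi_2)$, where $u=\xi_1+w\xi_2-f(w)$. A *box* is a set

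$$W=\{z\in V,\ |u|\le|c|,\ |\xi_2-p(z)|\le|c|\}.$$

Here $c\in K$ with $0<|c|<1$, and $p\in K(z)$ has no poles in $V$ and satisfies $\|p-a_2\|<|c|$. By $(\dagger)$, every box contains boxes with arbitrarily small $c$. Let $W^-$ be the part of $W$ where $|z|<1$.

The ring $\mathcal O(W)=\mathcal O(V)\langle u/c,(\xi_2-p)/c\rangle$ is a Banach algebra of functions on $W$ under the supremum norm. Taylor expansion at $(a_1,a_2)$ is the homomorphism

$$\tau:\mathcal O(W)\to E[[X_1,X_2]],\qquad u\mapsto X_1+wX_2,\quad \xi_2\mapsto a_2+X_2 .$$

It sends $\xi_1$ to $a_1+X_1$, is continuous in each coefficient, and commutes with restriction to smaller boxes.

Call $F$ *symmetric* if $\iota$ fixes the coefficients of $\tau(F)$. The symmetric functions form a closed $K$-subalgebra containing $\rho,\xi_1,\xi_2$. The inverse of a symmetric unit is symmetric.

**Lemma 4.4.** *Let $F$ be symmetric. After shrinking $W$, one of the following holds: $F$ vanishes on $W^-$; $F$ is a unit with $|F|\le1$ on $W$; or $F$ is a unit with $|F|>1$ on $W^-$.*

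*Proof.* Write $F=\sum_kG_k((\xi_2-p)/c)\,u^k$. If every $\bar G_k$ is zero, then $F$ vanishes on $W^-$ by Lemma 4.2.

Otherwise let $k$ be least with $\bar G_k\ne0$. Lemmas 4.2 and 4.3 give $\gamma:=\bar G_k((a_2-p)/c)\ne0$. The lowest homogeneous part of $\tau(F)$ is therefore

$$\gamma\,(X_1+wX_2)^k .$$

If $k>0$, the ratio of two of its coefficients is $kw$, which is not fixed by $\iota$. Hence $k=0$.

Pass to a smaller box with data $c',p'$, where $|c'/c|\sup_W|F|<\|\gamma\|/2$. There $F$ differs from $h=F(z,0,p'(z))$ by less than $\|\gamma\|/2$ in supremum norm, and $\|\bar h\|=\|\gamma\|$. By $(\dagger)$, after shrinking the collar, $F$ is a unit with $|F|=\|\gamma\|\,|z|^j$. On a thin enough collar, this is either $\le1$ throughout or $>1$ wherever $|z|<1$. ∎

*Proof of Theorem 4.1.* Every term in $\rho,\xi_1,\xi_2$ agrees on some $W^-$ with a symmetric function. We prove this by induction on terms. Ring operations are clear, and Lemma 4.4 handles the inverse and restricted division.

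For a strictly convergent series, apply Lemma 4.4 to its arguments, replacing by zero those that vanish on $W^-$. If some argument has absolute value $>1$ on $W^-$, the term is zero there. Otherwise it is a uniform limit of polynomials in symmetric functions.

By Lemma 4.4 again, every quantifier-free formula has constant truth value on some $W^-$. For small $W$, the points of $W^-$ give triples in $(K_{alg}^\circ)^3$, and such a triple lies in $\mathcal X$ exactly when $u=0$. But $W^-$ contains points with $u=0$ and points with $u=c$. ∎

## References

- [ACH] M. E. Alonso, F. J. Castro-Jiménez, H. Hauser, *Encoding algebraic power series*, arXiv:1403.4104.
- [AMR] M. E. Alonso, T. Mora, M. Raimondo, *A computational model for algebraic power series*, J. Pure Appl. Algebra 77 (1992).
- [Ar] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968).
- [Bo] S. Bosch, *Lectures on Formal and Rigid Geometry*, Lecture Notes in Math. 2105, Springer, 2014.
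- [BGR] S. Bosch, U. Güntzer, R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.
- [CL1] R. Cluckers, L. Lipshitz, *Fields with analytic structure*, J. Eur. Math. Soc. 13 (2011), 1147–1223.
- [CL2] R. Cluckers, L. Lipshitz, *Strictly convergent analytic structures*, J. Eur. Math. Soc. 19 (2017), 107–149. Numbering as in arXiv:1312.5932.
- [CLR] R. Cluckers, L. Lipshitz, Z. Robinson, *Analytic cell decomposition and analytic motivic integration*, Ann. Sci. École Norm. Sup. 39 (2006).
- [DD] J. Denef, L. van den Dries, *$p$-adic and real subanalytic sets*, Ann. of Math. 128 (1988).
- [Du] A. Ducros, *Dévisser, découper, éclater et aplatir les espaces de Berkovich*, arXiv:1906.00301.
- [Ku] F.-V. Kuhlmann, *Maps on ultrametric spaces, Hensel's lemma, and differential equations over valued fields*, Comm. Algebra 39 (2011).
- [Li] L. Lipshitz, *Rigid subanalytic sets*, Amer. J. Math. 115 (1993).
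- [LR] L. Lipshitz, Z. Robinson, *Rings of separated power series and quasi-affinoid geometry*, Astérisque 264 (2000).
- [MB] L. Moret-Bailly, *A henselian preparation theorem*, Israel J. Math. 257 (2023), 519–531.
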